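\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\tu}{\tilde u}

\title{Fisher-KPP fronts determine their initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Fisher-KPP equation in any dimension with rapidly decaying initial data.
Most terms in the long-time expansion of the front position are universal, but Graham predicted that in one dimension a new data-dependent constant enters at each integer power of $1/t$.
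We show that the front retains its entire initial datum.
In any open set of directions, the fronts of two distinct solutions are separated by $c(\omega)t^{-k}+o(t^{-k})$ for some integer $k\ge0$ and some function $c\not\equiv0$.
Thus the long-time asymptotics of a single level set, observed in an arbitrarily narrow cone, determine the solution.
In one dimension every integer $k$ occurs, and $k$ is at most the number of sign changes of the initial difference.
The main tool is a Carleman estimate for the heat equation next to a rough absorbing layer.
\end{abstract}

\section{Introduction}

We consider the Fisher-KPP equation
\begin{equation}\label{eq:KPP}
u_t=\Delta u+f(u),\qquad (t,x)\in\R_+\times\R^N,\quad N\ge1 .
\end{equation}
We assume that $f\in C^2([0,1])$, that $f(0)=f(1)=0$, $f'(0)=1$ and $f'(1)<0$, and that $f(u)/u$ is nonincreasing.
The model case is $f(u)=u(1-u)$.
We call a measurable datum $0\le u_0\le1$ \emph{admissible} if it is not a.e.\ zero and
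\[
u_0(x)\le Ce^{-|x|^2/C}\quad\text{for some }C>0 .
\]
When $N=1$ we require this bound only for $x\ge0$, so step-like data are admissible, and we look only at the front that moves to the right.
Accordingly, $S$ denotes the unit sphere if $N\ge2$, and $S=\{1\}$ if $N=1$.
For a level $s\in(0,1)$ and a direction $\omega\in S$, the position of the front is
\[
\sigma_s(t,\omega):=\max\{r>0;\ u(t,r\omega)=s\}.
\]
We ask how much of $u_0$ can be read from the behavior of $\sigma_s$ as $t\to\infty$.

The classical theory suggests that the answer is very little.
Fisher \cite{Fisher} and Kolmogorov, Petrovsky, and Piskunov \cite{KPP} found that the front moves with speed $2$ and takes the shape of the decreasing traveling wave
\[
\phi''+2\phi'+f(\phi)=0,\qquad \phi(-\infty)=1,\quad\phi(+\infty)=0 .
\]
We normalize $\phi$ so that $e^y\phi(y)-y$ and $e^y\phi'(y)+y$ are bounded as $y\to+\infty$.
The next term in the position is also independent of the data. Let
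\[
\ell(t):=\frac{N+2}{2}\log t,\qquad m(t):=2t-\ell(t).
\]

\begin{theorem}[Bramson \cite{B78,B83}, G\"artner \cite{Gartner}; see also \cite{HNRR,Ducrot}]\label{thm:BG}
Let $u_0$ be admissible. Suppose its support is bounded, or bounded above if $N=1$.
For each $s\in(0,1)$ there is $C_s$ such that for large $t$ and all $\omega\in S$,
\[
u(t,r\omega)\ge s\ \text{ for }0\le r\le m(t)-C_s,\qquad u(t,r\omega)\le s\ \text{ for }r\ge m(t)+C_s .
\]
\end{theorem}

The initial datum first appears in the bounded term.
This term converges to a constant when $N=1$ \cite{B83,NRR1}, and to a function of $\omega$ when $N\ge2$, as Roquejoffre, Rossi, and Roussier-Michon showed \cite{RRR}.
In one dimension, Ebert and van Saarloos \cite{EvS} predicted a universal correction of order $t^{-1/2}$, which was proved by Nolen, Roquejoffre, and Ryzhik \cite{NRR2}.
Berestycki, Brunet, and Derrida \cite{BBD1,BBD2} then found a universal term of order $t^{-1}\log t$.
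Graham proved it, and identified a second constant that depends on the data.
In terms of level sets, the main theorem of \cite{Graham} reads as follows.

\begin{theorem}[Graham]\label{thm:Graham}
Let $N=1$ and $f(u)=u(1-u)$, and let $u_0$ be a compact perturbation of $\mathbf 1_{x\le0}$.
There are $\alpha_0,\alpha_1$ depending on $u_0$, and $b_s$ depending only on $s$, such that for every $\gamma>0$,
\[
\sigma_s(t)=m(t)+\alpha_0+\phi^{-1}(s)-\frac{3\sqrt\pi}{\sqrt t}+\frac98(5-6\log2)\frac{\log t}{t}+\frac{\alpha_1+b_s}{t}+O\big(t^{\gamma-3/2}\big).
\]
\end{theorem}

Graham also argued formally that the expansion continues in the scale $t^{-a}\log^bt$, with one new data-dependent constant at each integer power $t^{-k}$.
An expansion to any finite order leaves open what these constants contain.
They might satisfy hidden relations, and two different solutions might share all of them.

Our main theorem shows that nothing is lost, in any dimension.
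We write $\tu$ and $\tilde\sigma_s$ for the solution and the front with datum $\tu_0$, and we identify data that agree almost everywhere.

\begin{theorem}\label{thm:main}
Let $u_0\neq\tu_0$ be admissible, and let $\cO\subset S$ be open and nonempty.
There exist an integer $k\ge0$ and a continuous function $c\colon\cO\to\R$, not identically zero, such that for every $s\in(0,1)$,
\begin{equation}\label{eq:main}
\lim_{t\to\infty}t^k\big[\sigma_s(t,\omega)-\tilde\sigma_s(t,\omega)\big]=c(\omega)\quad\text{locally uniformly in }\omega\in\cO .
\end{equation}
\end{theorem}

So two fronts never first separate at a fractional or logarithmic order, and they never agree to all orders.
In one dimension we can also say which exponents occur.

\begin{theorem}\label{thm:orders}
Let $N=1$. If $u_0-\tu_0$ changes sign at most $n$ times, then $k\le n$ in \eqref{eq:main}.
Every integer $k\ge0$ is attained by a pair of compact perturbations of $\mathbf 1_{x\le0}$.
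\end{theorem}

\begin{remark}
We neither use nor prove the full expansion predicted in \cite{Graham}.
However, Theorem~\ref{thm:main} shows that in any expansion of $\sigma_s$ of that form, the coefficients of the pure powers $t^{-k}$, $k\in\mathbb Z_{\ge0}$, determine $u_0$.
By Theorem~\ref{thm:orders}, none of these coefficients is a function of the preceding ones.
\end{remark}

\begin{remark}
The theorem fails for bistable reactions.
There, one-dimensional fronts converge exponentially fast to a traveling wave \cite{FM}, and the algebraic asymptotics retain a single constant.
\end{remark}

We record three consequences. The first is the statement in the title.

\begin{corollary}\label{cor:det}
Fix $s\in(0,1)$, a sequence $t_n\to\infty$, and a nonempty open set $\cO\subset S$.
If $u_0$ and $\tu_0$ are admissible and $\sigma_s(t_n,\omega)-\tilde\sigma_s(t_n,\omega)=O(t_n^{-j})$ for each $j\ge0$ and each $\omega\in\cO$, then $u_0=\tu_0$.
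\end{corollary}

\begin{corollary}\label{cor:round}
Let $N\ge2$, and let $u_0$ be admissible and not radially symmetric.
For every nonempty open $\cO\subset S$, the oscillation of $\sigma_s(t,\cdot)$ on $\cO$ is at least $t^{-j}$ for some $j$ and all large $t$.
\end{corollary}

\begin{corollary}\label{cor:universal}
In the setting of Theorem~\ref{thm:Graham}, let $\sigma_s^*$ be the front with datum $\mathbf 1_{x\le0}$.
There are $T,X\in\R$ such that $\sigma_s(t)=\sigma_s^*(t+T)+X+O(t^{-2})$ for every $s\in(0,1)$.
\end{corollary}

The closest earlier result we know is an identity of Berestycki, Brunet, and Derrida \cite{BBD1} for a free-boundary analogue of \eqref{eq:KPP}.
It expresses the Laplace transform of the datum through the \emph{whole} trajectory of the front, including early times.
Theorem~\ref{thm:main} uses only the asymptotics at $t=\infty$.
Our proof is not constructive: it gives no reconstruction formula and no stability estimate.
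We also do not know whether Gaussian decay of the data can be relaxed to exponential decay.

We outline the argument in Section~\ref{sec:outline}.
In Section~\ref{sec:matched} we compute the leading term in the difference of two solutions, provided there is one.
Section~\ref{sec:Carleman} contains the Carleman estimate, and in Section~\ref{sec:UC} we use it to show that there is always a leading term.
We prove the results above in Section~\ref{sec:proof}.
An appendix establishes two auxiliary bounds.

\section{Proof outline}\label{sec:outline}

The difference $d=u-\tu$ solves a linear equation
\begin{equation}\label{eq:d}
d_t=\Delta d+(1-V)d .
\end{equation}
The potential $V\ge0$ is of order one behind the front and exponentially small ahead of it.
As in \cite{HNRR,NRR1,NRR2,Graham}, we think of the region behind the front as an absorbing wall.

We bring $t=\infty$ to a finite time with the Appell transform
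\[
\theta=\frac1{4t},\qquad \xi=\frac x{2t},\qquad d\ \propto\ t^{-N/2}e^{t-|x|^2/4t}\rho(\theta,\xi).
\]
Then $\rho_\theta+\Delta\rho=4t^2V\rho$, and the front converges to the unit sphere as $\theta\downarrow0$.
Outside this sphere, $\rho$ nearly solves a heat equation with Dirichlet boundary data.
The asymptotics of the front correspond to the Taylor expansion of $\rho$ at $\theta=0$, $|\xi|=1$.
The Dirichlet condition forces the first nonzero term to be a heat polynomial of odd degree $2k+1$ in the normal variable.
Matching this term to the traveling wave gives the separation $t^{-k}$.

The main difficulty is to exclude the case in which $\rho$ vanishes to infinite order.
This resembles unique continuation at the boundary for parabolic equations \cite{Poon,EF}.
But the Dirichlet condition is not exact, and in its place we have a potential of the supercritical size $\theta^{-2}$, of which we use no derivatives.
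We obtain a Carleman estimate with weight roughly $t^\kappa$, but only in the range $\kappa\le Ct^{3/5}$.
It does not give $\rho=0$. Rather, it shows that
\[
\rho\big(0,(1+\eps)\omega\big)=O\big(\exp(-c\eps^{-3})\big)\quad\text{as }\eps\downarrow0 .
\]
The left side is the prefactor of $d$ along the ray $x=2(1+\eps)t\omega$; for a single solution in one dimension, this prefactor was studied by Brunet \cite{Brunet}.
It extends holomorphically to a sector in $\eps$, and the Phragm\'en--Lindel\"of principle forces it to vanish.
Here it is essential that $3/5>1/2$.
We conclude with the backward uniqueness theorem of Escauriaza, Seregin, and \v Sver\'ak \cite{ESS}.

We write $A\lesssim B$ for $A\le CB$.
Constants may depend on $f$, $N$, the data, and the sets of directions under consideration.
Throughout, $t$ is large.

\section{Matched asymptotics for the difference}\label{sec:matched}

\subsection{Coordinates}

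We write $x=r\omega$ with $r\ge0$ and $\omega\in S$, and set
\[
z:=r-2t,\qquad y:=r-m(t)=z+\ell(t).
\]
In the appendix we deduce the following bounds from Theorem~\ref{thm:BG}.

\begin{lemma}\label{lem:apriori}
Let $u_0$ be admissible. For each $s\in(0,1)$ there is $C_s$ such that $u\ge s$ when $y\le-C_s$ and $t$ is large. Moreover, for some $b>0$,
\[
u\lesssim e^{-5y/6}\quad\text{for }r\ge0,\qquad
u\lesssim t^{-N/2}\exp\Big(t-\frac{r^2}{4(t+b)}\Big)\quad\text{for }r\ge t .
\]
\end{lemma}

In this section $u$ has admissible data, and $\tu$ either has admissible data or is zero.
Then \eqref{eq:d} holds with $V=1-\int_0^1f'(\tu+\vartheta d)\,d\vartheta$.
If $M=\max(u,\tu)$, the monotonicity of $f(u)/u$ gives $1-f(M)/M\le V\lesssim M$.
So for some $L>0$,
\begin{equation}\label{eq:V}
0\le V\lesssim\min\big(1,e^{-5y/6}\big),\qquad V\ge\tfrac12\ \text{ when }y\le-L .
\end{equation}

Let $c_N=(N-1)(N-3)/4$, and let $\Delta_S$ be the Laplacian on $S$, which is zero if $N=1$. Define
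\[
\theta:=\frac1{4t},\qquad \eps:=\frac z{2t},\qquad a:=(1+\eps)^{-2},\qquad a_0:=c_Na+4|c_N| .
\]
We work in the region $r\ge t$, that is, $\eps\ge-1/2$. There $a_0$ is bounded and nonnegative.
The function
\[
W(t,z,\omega):=e^{|c_N|/t}\,r^{(N-1)/2}e^z\,d(t,r\omega)
\]
satisfies
\begin{equation}\label{eq:W}
W_t=W_{zz}+r^{-2}\Delta_SW-\Big(V+\frac{a_0}{4t^2}\Big)W .
\end{equation}
Its Appell transform $w(\theta,\eps,\omega):=\sqrt t\,e^{z^2/4t}W$ satisfies
\begin{equation}\label{eq:w}
w_\theta+\cA w=Qw,\qquad \cA:=\partial_\eps^2+a\Delta_S-a_0,\qquad Q:=4t^2V .
\end{equation}
This equation is well posed in the direction of decreasing $\theta$.
By \eqref{eq:V} and $\ell(t)\ge\frac32\log t$,
\begin{equation}\label{eq:Q}
0\le Q\lesssim\theta^{-2},\qquad Q\lesssim\theta^{-3/4}e^{-5\eps/(12\theta)}\quad\text{for }\eps\ge0 .
\end{equation}
Finally, let $\xi=(1+\eps)\omega$ and $\rho:=e^{-4|c_N|\theta}|\xi|^{-(N-1)/2}w$.
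This is a constant multiple of $t^{N/2}e^{-t+r^2/4t}d$, so Lemma~\ref{lem:apriori} gives
\begin{equation}\label{eq:rho}
\rho_\theta+\Delta\rho=Q\rho,\qquad|\rho|\lesssim e^{b|\xi|^2}\quad\text{for }\eps\ge-\tfrac12 .
\end{equation}
In particular $W$ is bounded, and $|W|\lesssim e^{-t/2}$ for $\eps\ge1$.
Since $|d|\le1$, we also have
\begin{equation}\label{eq:behind}
|w|\lesssim t^{N/2}e^{3z/4}\quad\text{for }-t\le z\le0 .
\end{equation}

Let $\lambda:=\sqrt\theta+|\eps|$, and let $\cO\subset S$ be open.
We say that $w$ has \emph{order $\gamma$ on $\cO$} if $w=O(\lambda^\gamma)$ for small $\theta$ and $-1/2\le\eps\le1$, locally uniformly in $\omega\in\cO$.
We say that $w$ is \emph{flat on $\cO$} if it has every order.
By \eqref{eq:rho}, $w$ always has order $0$.

\subsection{The absorbing wall}

Let $Z(t,y)$ be the bounded solution of $Z_t=Z_{yy}-\frac12\mathbf 1_{y<0}Z$ with $Z(0,\cdot)=1$.
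We show in the appendix that
\begin{equation}\label{eq:Z}
0\le Z(t,y)\lesssim(1+y_+)\,t^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:wall}
If $w$ has order $\gamma\ge0$ on $\cO$, then locally uniformly in $\omega\in\cO$ and for $z\ge-t$,
\[
|W|\lesssim t^{-(\gamma+1)/2}\qquad\text{and}\qquad|W|\lesssim(1+y_+)\,t^{-1-\gamma/2}.
\]
\end{lemma}

\begin{proof}
The first bound follows from the definition of $w$, because $2\lambda=t^{-1/2}(1+|z|/\sqrt t)$.
Let $\cK\subset\cO$ be compact.
Take a smooth $g\colon S\to[0,1]$ that vanishes on $\cK$ and equals $1$ outside a compact subset of $\cO$.
If $C_2$ is large, then
\[
C_1T^{-(\gamma+1)/2}Z\big(t-T/2,\,z+\ell(T)+L\big)+C_1\exp\big(\sqrt T\,(g(\omega)-1)+C_2t/T\big)
\]
is a supersolution of \eqref{eq:W} for $T/2\le t\le T$ and $z\ge-t$.
If $C_1$ is large, it dominates $|W|$ at $t=T/2$.
It also dominates $|W|$ on $z=-t$, where $W$ is exponentially small in $T$.
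We evaluate it at $t=T$ and $\omega\in\cK$, and use \eqref{eq:Z}.
\end{proof}

\subsection{The outer approximation}

Let $h_k(\theta,\eps)$ be the polynomial determined by
\[
\partial_\theta h_k+\partial_\eps^2h_k=0,\qquad h_k(\theta,0)=0,\qquad\partial_\eps h_k(\theta,0)=\theta^k .
\]
It is a multiple of $\theta^{k+1/2}H_{2k+1}(\eps/2\sqrt\theta)$, where $H_n$ is the Hermite polynomial.
So $h_k(\theta,\cdot)$ changes sign $k$ times on $\R_+$.
We say that $w$ has an \emph{expansion of index $k$ on $\cO$} if it has order $2k+1$ on $\cO$ and
\begin{equation}\label{eq:expansion}
w=c_k(\omega)h_k(\theta,\eps)+o\big(\lambda^{2k+1}\big)\quad\text{as }\lambda\to0,\ \eps\ge0,
\end{equation}
locally uniformly on $\cO$, for some continuous function $c_k$.
We allow $c_k\equiv0$.

\begin{proposition}\label{prop:outer}
The function $w$ has an expansion of index $0$ on $S$.
If it has an expansion of index $k$ on $\cO$ with $c_k\equiv0$, then it has an expansion of index $k+1$ on $\cO$.
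\end{proposition}

\begin{proof}
Suppose $w$ has order $\gamma$ on $\cO$, and let $\gamma'\in(\gamma,\gamma+1/2)$ be a noninteger.
We claim that, locally uniformly on $\cO$,
\begin{equation}\label{eq:step}
w=O\big(\theta^{\gamma'/2}\big)\ \text{ for }-\tfrac12\le\eps\le0,\qquad w=P+O\big(\lambda^{\gamma'}\big)\ \text{ for }0\le\eps\le1 .
\end{equation}
Here $P=c_k(\omega)h_k$ with $c_k$ continuous if $[\gamma,\gamma')$ contains an odd integer $2k+1$, and $P=0$ otherwise.
The proposition follows by applying the claim successively with $\gamma=j/\sqrt5$ and $\gamma'=(j+1)/\sqrt5$, $j=0,1,\dots$.

The first bound in \eqref{eq:step} follows from Lemma~\ref{lem:wall} when $z\ge-\sqrt t$, and from \eqref{eq:behind} when $z\le-\sqrt t$.
For $0\le\eps\le1$, \eqref{eq:Q} gives
\begin{equation}\label{eq:source}
Q|w|\lesssim\theta^{\gamma/2-3/4}\le\theta^{\gamma'/2-1}.
\end{equation}

We now use a standard dyadic decomposition.
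Fix a compact $\cK\subset\cO$ and a cutoff $\chi_1\in C_c^\infty(\cO)$ equal to $1$ near $\cK$.
Take smooth functions $0\le\zeta_i(\theta)\le1$, $i\ge i_0$, supported in $(4^{-i-1},4^{-i+1})$, whose sum is $1$ for small $\theta$.
Let $w_i$ vanish for $\theta\ge4^{-i+1}$ and solve
\[
(\partial_\theta+\cA)w_i=\zeta_i\chi_1Qw\ \text{ in }0<\eps<1,\qquad w_i|_{\eps=0}=\zeta_i\chi_1w,\qquad w_i|_{\eps=1}=0 .
\]
The maximum principle gives $|w_i|\lesssim2^{-i\gamma'}$.
For $\theta\le4^{-i-1}$, the function $w_i$ solves the homogeneous Dirichlet problem, whose coefficients are smooth.
It is therefore smooth up to $\theta=0$, and parabolic estimates at the scale $2^{-i}$ give
\[
|\partial_\theta^p\partial_\eps^qw_i|\le C_{p,q}\,2^{i(2p+q-\gamma')}\quad\text{for }0\le\theta\le4^{-i-2},\ 0\le\eps\le\tfrac12 .
\]
Let $P_i$ be the Taylor polynomial of $w_i$ in $(\theta,\eps)$ at $(0,0)$, with the monomials $\theta^p\eps^q$ of degree $2p+q<\gamma'$.
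Its coefficients are continuous in $\omega$ and uniformly summable in $i$. Also,
\[
|w_i-P_i|\lesssim2^{-i\gamma'}\times
\begin{cases}(2^i\lambda)^{\lceil\gamma'\rceil}&\text{if }2^i\lambda\le1/4,\\ (2^i\lambda)^{\lfloor\gamma'\rfloor}&\text{if }2^i\lambda>1/4.\end{cases}
\]
These errors sum to $O(\lambda^{\gamma'})$.
The remainder $w-\sum_iw_i$ is bounded and solves the homogeneous Dirichlet problem near $\{\theta=\eps=0\}\times\cK$, so it is smooth there.
Thus \eqref{eq:step} holds for some polynomial $P$ in $(\theta,\eps)$ of degree less than $\gamma'$, with coefficients continuous in $\omega$.

Since $w$ has order $\gamma$, the polynomial $P$ has no terms of degree less than $\gamma$.
So it is zero or homogeneous of some degree $j\in[\gamma,\gamma')$.
The first bound in \eqref{eq:step} gives $P|_{\eps=0}=0$.
Now take $Y\in C_c^\infty(\cO)$ and let $\nu\to0$ in
\[
\nu^{-j}\int_Sw(\nu^2\theta,\nu\eps,\omega)Y(\omega)\,d\omega .
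\]
By \eqref{eq:w} and \eqref{eq:source}, applying $\partial_\theta+\partial_\eps^2$ to this function gives $O(\nu^2+\nu^{\gamma'-j})$, locally uniformly in $\theta,\eps>0$.
Hence $P_\theta+P_{\eps\eps}=0$.
Such a polynomial is determined by $P_\eps(\theta,0)$, so either $P=0$, or $j=2k+1$ and $P=c_k(\omega)h_k$.
\end{proof}

\subsection{The inner approximation}

We now carry the expansion \eqref{eq:expansion} back to the front. Let $A_k:=2^{-2k-(N+1)/2}$.

\begin{lemma}\label{lem:inner}
Suppose $w$ has an expansion of index $k$ on $\cO$.
Let $T_n\to\infty$ and $\omega_n\to\omega\in\cO$, and define
\[
D_n(t,x):=T_n^k\,d\big(T_n+t,\,(m(T_n)+2t)\omega_n+x\big).
\]
Along a subsequence, $D_n$ converges locally uniformly on $\R\times\R^N$ to a function $D$ such that
\[
e^{x\cdot\omega}D-A_kc_k(\omega)(x\cdot\omega)_+\quad\text{is bounded on }\R\times\R^N .
\]
\end{lemma}

\begin{proof}
Write $T=T_n$, and in this proof let $y=z+\ell(T)$.
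Consider the cylinder in which $T/2<t<2T$, $0<y<\sqrt T$, and the angle is within $T^{-1/2}$ of $\omega_n$.
There, let $W^{\rm D}$ solve \eqref{eq:W} with $V$ replaced by zero, with $W^{\rm D}=0$ on $\{y=0\}$ and $W^{\rm D}=W$ on the rest of the parabolic boundary.
By Lemma~\ref{lem:wall} and \eqref{eq:V},
\[
|W|\lesssim T^{-k-3/2}\ \text{ for }y\le0,\qquad V|W|\lesssim T^{-k-3/2}e^{-y/2}\ \text{ for }y\ge0 .
\]
Comparison with a multiple of $2-e^{-y/2}$ gives $|W-W^{\rm D}|\lesssim T^{-k-3/2}$ in the cylinder.

Now scale $t$ by $T$, $y$ by $\sqrt T$, and the angle by $T^{-1/2}$.
The equation for $W^{\rm D}$ becomes uniformly parabolic on a unit cylinder, with uniformly smooth coefficients.
The function $T^{k+1}W^{\rm D}$ is bounded there.
By \eqref{eq:expansion}, it converges in the interior to
\[
c_k(\omega)\,t^{-1/2}e^{-y^2/4t}\,h_k\Big(\frac1{4t},\frac y{2t}\Big).
\]
By boundary regularity, its $y$-derivative converges uniformly near the point $t=1$ on the center of the face $\{y=0\}$.
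The limit at that point is $2^{-2k-1}c_k(\omega)$.

We return to the original scale.
The points in the definition of $D_n$ have $y=x\cdot\omega+o(1)$. At these points we have shown that
\[
\big|T^{k+3/2}W-2^{-2k-1}c_k(\omega)y_+\big|\le C+o(1),
\]
with $C$ independent of $(t,x)$.
Also $e^{x\cdot\omega}d=(1+o(1))\,2^{-(N-1)/2}T^{3/2}W$ at these points.
So $D_n$ is locally bounded, it is precompact by parabolic estimates for \eqref{eq:d}, and any limit has the stated property.
\end{proof}

To identify $D$, we use a Liouville property.
Suppose $Y$ is bounded on $\R\times\R^N$ and
\begin{equation}\label{eq:Liouville}
Y_t=\Delta Y-V_\infty Y,\qquad V_\infty\ge0,\qquad V_\infty\ge\tfrac12\ \text{ for }x\cdot\omega\le-C .
\end{equation}
Then $|Y|\le Z(t',x\cdot\omega+C)\sup|Y|$ for every $t'>0$, so $Y=0$ by \eqref{eq:Z}.

Part (i) of the next proposition is the convergence theorem of \cite{B83,RRR}.
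We include its short proof to cover our class of reactions and data.

\begin{proposition}\label{prop:front}
Let $u_0$ and $\tu_0$ be admissible.

{\rm(i)} There is a continuous function $\alpha$ on $S$ such that $u(t,(m(t)+y)\omega)\to\phi(y-\alpha(\omega))$ in $C^1_{\rm loc}$ in $y$, uniformly in $\omega$.
Also $\sigma_s=m(t)+\alpha(\omega)+\phi^{-1}(s)+o(1)$ uniformly in $\omega$.

{\rm(ii)} Let $\tilde\alpha$ be the corresponding function for $\tu$.
Suppose $\alpha=\tilde\alpha$ on $\cO$ and $w$ has an expansion of index $k$ on $\cO$.
Then $t^k(\sigma_s-\tilde\sigma_s)\to A_ke^{-\alpha}c_k$ locally uniformly on $\cO$.
\end{proposition}

\begin{proof}
(i) We apply Proposition~\ref{prop:outer} and Lemma~\ref{lem:inner} to the pair $(u,0)$, with $k=0$.
Write $y=x\cdot\omega$.
The limit $D$ takes values in $[0,1]$ and solves $D_t=\Delta D+2\omega\cdot\nabla D+f(D)$.
By Lemma~\ref{lem:apriori}, it tends to $1$ uniformly as $y\to-\infty$.
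Clearly $c_0(\omega)\ge0$.
If $c_0(\omega)=0$, then $e^yD$ is a bounded solution of an equation of the form \eqref{eq:Liouville}, which is impossible as $D\neq0$.
So we may define $\alpha$ by $e^\alpha=A_0c_0$.
Now $e^y[D-\phi(y-\alpha(\omega))]$ is a bounded solution of an equation of the form \eqref{eq:Liouville}, so it vanishes.
Since the sequences $T_n$ and $\omega_n$ were arbitrary, we obtain the convergence of $u$.
The claim about $\sigma_s$ follows from Lemma~\ref{lem:apriori} and $\phi'<0$.

(ii) We apply Lemma~\ref{lem:inner} to the pair $(u,\tu)$.
By (i), $e^yD$ solves \eqref{eq:Liouville} with $V_\infty=1-f'(\phi(y-\alpha))$, where $\alpha=\alpha(\omega)$.
So does $-e^{y-\alpha}\phi'(y-\alpha)$, which differs from $y_+$ by a bounded function.
The Liouville property gives
\[
D=-A_kc_k(\omega)e^{-\alpha}\phi'(y-\alpha).
\]
Since $u(t,\sigma_s\omega)=s=\tu(t,\tilde\sigma_s\omega)$, the mean value theorem yields
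\[
d(t,\tilde\sigma_s\omega)=-(\sigma_s-\tilde\sigma_s)\,\partial_ru(t,r\omega)
\]
for some $r$ between $\sigma_s$ and $\tilde\sigma_s$.
By (i), this derivative tends to $\phi'(\phi^{-1}(s))\neq0$.
We multiply by $t^k$ and pass to the limit.
\end{proof}

\section{A Carleman estimate}\label{sec:Carleman}

We change to the self-similar variables
\[
\tau:=\log\frac1\theta,\qquad\eta:=\frac\eps{\sqrt\theta}=\frac z{\sqrt t}.
\]
By \eqref{eq:w}, the function $\bar w:=e^{-\tau/4-\eta^2/8}w$ satisfies
\begin{equation}\label{eq:wbar}
(\partial_\tau+A+U)\bar w=0,\qquad A:=-\partial_\eta^2+\frac{\eta^2}{16}-\theta a\Delta_S,\qquad U:=\theta(a_0+Q).
\end{equation}
Let $\delta:=e^{-49\tau/100}$.
By \eqref{eq:V} and \eqref{eq:Q}, for large $\tau$ and $\eps\ge-1/2$,
\begin{equation}\label{eq:U}
U\ge0,\qquad U\lesssim e^{-\tau/4}\ \text{ for }\eta\ge0,\qquad U\ge\delta^{-2}\ \text{ for }\eta\le-\delta .
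\end{equation}
Apart from local boundedness, these are the only properties of $U$ that we use.

Fix a smooth function $g\colon S\to[0,1]$. Given $\tau_1$, define
\[
\kappa:=e^{3\tau_1/5},\qquad\psi(\tau,\omega):=\kappa\big[g(\omega)(\tau-\tau_1)+e^{-\tau/50}\big],\qquad\cP:=e^\psi(\partial_\tau+A)e^{-\psi}.
\]
The factor $g$ localizes in direction.
The term $e^{-\tau/50}$ makes the weight convex in time, in the manner of \cite{AN,EF}.
We write $\|\cdot\|$ for the norm in $L^2(\R\times S)$ at a fixed time, $\|\cdot\|_\pm$ for its restriction to $\pm\eta>0$, and $|\cdot|_S$ for the norm in $L^2(S)$.
In this section, $\int$ denotes integration over $\tau\ge\tau_1$ unless another range is shown.
Constants do not depend on $\tau_1$.

\begin{proposition}\label{prop:Carleman}
If $\tau_1$ is sufficiently large, then every smooth $p$ with compact support in $\{\tau>\tau_1,\ |\eps|<1/2\}$ satisfies
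\[
\int e^{-\tau/50}\|p\|^2\lesssim\int\|(\cP+U)p\|^2 .
\]
\end{proposition}

We split $\cP$ into its symmetric and antisymmetric parts:
\[
\cP=\cS+(\partial_\tau+\beta aB),\qquad\cS:=A-\mu,
\]
where
\[
\mu:=\psi_\tau+\theta a|\nabla_S\psi|^2,\qquad\beta:=\theta\kappa(\tau-\tau_1),\qquad B:=2\nabla_Sg\cdot\nabla_S+\Delta_Sg .
\]
The operator $B$ is antisymmetric in $L^2(S)$.
At fixed $\eta$ we have $\partial_\tau(\theta a)=-\theta a/(1+\eps)\le0$, and $a_\eta=-2\sqrt\theta\,a^{3/2}\le0$.
For $\tau\ge\tau_1$ we have $\kappa\le e^{3\tau/5}$, and so $\theta\kappa\le e^{-2\tau/5}$.
Therefore, when $\tau_1$ is large and $\eps\ge-1/2$,
\begin{equation}\label{eq:mu}
|\mu|\le\tfrac32\kappa,\qquad|\mu_\eta|+|\nabla_S\mu|\lesssim\kappa,\qquad\mu_\tau\gtrsim\kappa e^{-\tau/50},\qquad\beta\le\tau e^{-2\tau/5}.
\end{equation}

We first treat the exact Dirichlet problem.
The point is that we control the Neumann trace with no loss in $\kappa$.

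\begin{lemma}\label{lem:Dirichlet}
Let $v$ be smooth on $\{\eta\ge0\}$, and vanish on $\{\eta=0\}$ and for $\tau\le\tau_1$.
Suppose that $v$ and its derivatives decay rapidly as $\eta\to\infty$, and that $\cP v$, $v$, and $A^{1/2}v$ are square integrable.
Then
\[
\int e^{-\tau/50}\Big(\kappa\|v\|_+^2+\big|v_\eta|_{\eta=0}\big|_S^2\Big)\lesssim\int\|\cP v\|_+^2 .
\]
\end{lemma}

\begin{proof}
All norms and inner products here are taken over $\eta>0$, where $a\le1$. Let
\[
E:=\langle Av,v\rangle=\|v_\eta\|^2+\tfrac1{16}\|\eta v\|^2+\|\sqrt{\theta a}\,\nabla_Sv\|^2 .
\]
By \eqref{eq:mu},
\begin{equation}\label{eq:E}
E\lesssim\|\cS v\|^2+\kappa\|v\|^2 .
\end{equation}
Expanding the square,
\[
\|\cP v\|^2\ge\|\cS v\|^2+2\langle\cS v,v_\tau\rangle+2\beta\langle\cS v,aBv\rangle .
\]
Since $\partial_\tau(\theta a)\le0$,
\[
2\langle\cS v,v_\tau\rangle\ge\frac d{d\tau}\langle\cS v,v\rangle+\langle\mu_\tau v,v\rangle .
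\]
For the last term, we integrate by parts and use the antisymmetry of $B$:
\begin{align*}
\langle-v_{\eta\eta},aBv\rangle&=\langle v_\eta,a_\eta Bv\rangle,\qquad\langle\eta^2v,aBv\rangle=0,\qquad
\langle\mu v,aBv\rangle=-\langle a\,\nabla_S\mu\cdot\nabla_Sg,v^2\rangle,\\
\langle-\theta a\Delta_Sv,aBv\rangle&=\big\langle\theta a^2,\ 2\nabla_S^2g(\nabla_Sv,\nabla_Sv)+v\,\nabla_S\Delta_Sg\cdot\nabla_Sv\big\rangle .
\end{align*}
Hence $|\langle\cS v,aBv\rangle|\lesssim E+\kappa\|v\|^2$.
We have $\beta\ll e^{-\tau/50}$, so by \eqref{eq:mu} and \eqref{eq:E} this term can be absorbed.
We now integrate in $\tau$, up to a sequence of times along which $\langle\cS v,v\rangle\to0$. This gives
\begin{equation}\label{eq:Dir}
\int\Big(\|\cS v\|^2+\kappa e^{-\tau/50}\|v\|^2\Big)\lesssim\int\|\cP v\|^2 .
\end{equation}

For the trace we use a Rellich identity:
\[
\langle\cS v,v_\eta\rangle=\tfrac12\big|v_\eta|_{\eta=0}\big|_S^2-\tfrac1{16}\langle\eta,v^2\rangle-\tfrac12\langle\theta a_\eta,|\nabla_Sv|^2\rangle+\tfrac12\langle\mu_\eta,v^2\rangle .
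\]
Since $a_\eta\le0$, \eqref{eq:mu} and \eqref{eq:E} give $\big|v_\eta|_{\eta=0}\big|_S^2\lesssim\|\cS v\|^2+\kappa\|v\|^2$.
We multiply by $e^{-\tau/50}$ and use \eqref{eq:Dir}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Carleman}]
Let $H:=(\cP+U)p$ and $p_0:=p|_{\eta=0}$.
We remove the boundary value $p_0$ by solving a damped problem. Let $q$ satisfy
\[
(\cP+2\kappa)q=0\ \text{ for }\eta>0,\qquad q|_{\eta=0}=p_0,\qquad q|_{\tau=\tau_1}=0 .
\]
The coefficients and data are smooth, and $2\kappa-\mu\ge\kappa/2$.
So $q$ is smooth, decays rapidly in $\eta$, and has finite energy.
On $\eta\ge0$, the function $v:=p-q$ satisfies the hypotheses of Lemma~\ref{lem:Dirichlet}, and
\begin{equation}\label{eq:Pv}
\cP v=H-Up+2\kappa q .
\end{equation}
Let $n:=v_\eta|_{\eta=0}$ and $J:=\int\|\cP v\|_+^2<\infty$.

We first bound $p_0$ in terms of $n$.
Extend $q$ by $q:=p$ for $\eta<0$.
Then $q$ is continuous across $\eta=0$, and $q_\eta$ jumps by $-n$.
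We multiply the equations on the two sides by $\delta q$ and integrate over $\eta$, $\omega$, and $\tau$.
The term with $B$ vanishes.
The time derivative contributes a nonnegative term, because $\delta$ is decreasing.
The remaining bulk terms on $\eta>0$ are nonnegative too. Hence
\begin{equation}\label{eq:energy}
\int\delta\Big(\|p_\eta\|_-^2+\big\langle U-\mu,p^2\big\rangle_-\Big)\le\int\delta\Big(\|H\|\,\|p\|_-+|n|_S\,|p_0|_S\Big).
\end{equation}
By \eqref{eq:U} and the one-dimensional Poincar\'e and trace inequalities at the scale $\delta$,
\[
\delta^{-1}|p_0|_S^2+\delta^{-2}\|p\|_-^2\lesssim\|p_\eta\|_-^2+\langle U,p^2\rangle_- .
\]
Since $|\mu|\le\frac32e^{3\tau/5}\ll\delta^{-2}$, we can absorb $\mu$ in \eqref{eq:energy}.
Young's inequality and Lemma~\ref{lem:Dirichlet} then give
\begin{equation}\label{eq:p0}
\int\big(|p_0|_S^2+\|p\|_-^2\big)\lesssim\int\delta^2\big(|n|_S^2+\|H\|^2\big)\lesssim\kappa^{-8/5}\Big(J+\int\|H\|^2\Big).
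\end{equation}
In the last step we used $\delta^2e^{\tau/50}=e^{-24\tau/25}\le\kappa^{-8/5}$.

Next we bound $q$ in terms of $p_0$.
For $\eta\ge0$, let $M(\eta):=\int|q(\tau,\eta,\cdot)|_S^2\,d\tau$.
The equation for $q$ gives
\[
M''\ge2\int\langle q,q_{\eta\eta}\rangle_{L^2(S)}\ge2\int\big\langle(2\kappa-\mu)q,q\big\rangle_{L^2(S)}\ge\kappa M .
\]
As $M$ is integrable, $M(\eta)\le M(0)e^{-\sqrt\kappa\eta}$.
Together with \eqref{eq:p0}, this yields
\begin{equation}\label{eq:q}
\kappa^2\int\|q\|_+^2\le\kappa^{3/2}\int|p_0|_S^2\lesssim\kappa^{-1/10}\Big(J+\int\|H\|^2\Big).
\end{equation}

Finally, \eqref{eq:U} and Lemma~\ref{lem:Dirichlet} give $\int\|Up\|_+^2\lesssim\kappa^{-1}J+\int\|q\|_+^2$.
So \eqref{eq:Pv} and \eqref{eq:q} imply
\[
J\lesssim\int\|H\|^2+\kappa^{-1/10}J .
\]
For large $\tau_1$ we obtain $J\lesssim\int\|H\|^2$.
The proposition now follows from Lemma~\ref{lem:Dirichlet}, \eqref{eq:p0}, and \eqref{eq:q}.
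\end{proof}

\section{Unique continuation from the front}\label{sec:UC}

The goal of this section is the following result.

\begin{theorem}\label{thm:UC}
Let $u_0$ and $\tu_0$ be admissible. If $w$ is flat on a nonempty open set $\cO\subset S$, then $u_0=\tu_0$.
\end{theorem}

We use two known results.
The first is backward uniqueness in a half-space \cite[Theorem~5.1]{ESS}.

\begin{theorem}[Escauriaza, Seregin, \v Sver\'ak]\label{thm:ESS}
Let $\Pi\subset\R^N$ be an open half-space.
Suppose that $|\rho_\theta+\Delta\rho|\le C|\rho|$ and $|\rho|\le Ce^{C|\xi|^2}$ in $(0,\theta_0)\times\Pi$.
Suppose also that $\rho$, $\rho_\theta$, and $D^2\rho$ are square integrable on bounded subsets.
If $\rho(0,\cdot)=0$ in $\Pi$, then $\rho=0$ in $(0,\theta_0)\times\Pi$.
\end{theorem}

The second is unique continuation in space \cite{SS}.
If $|d_t-\Delta d|\le C|d|$ in $(0,T)\times\R^N$, and $d$ vanishes in $(0,T)\times\Omega$ for some nonempty open $\Omega$, then $d=0$ in $(0,T)\times\R^N$.

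Assume from now on that $w$ is flat on $\cO$.
Fix a nonempty open set $\cO'$ with compact closure in $\cO$.
Let $\chi(\eps)$ be a smooth cutoff, equal to $1$ for $|\eps|\le1/4$ and supported in $|\eps|\le1/3$.
On the support of $\chi'$, both $w$ and its spatial gradient are bounded.
For $\eps>0$ this follows from interior estimates, as $Q$ is bounded there.
For $\eps<0$ it follows as in \eqref{eq:behind}, from the boundedness of $d$ and $\nabla d$.

We first improve flatness to stretched-exponential decay.

\begin{lemma}\label{lem:stretched}
There is $c>0$ such that for all small $\theta'$, the interval $[\theta',e\theta']$ contains a time $\theta_1$ with
\[
\int_{\cO'}\int_\R\chi^2\,e^{-\eps^2/4\theta_1}\,w(\theta_1,\eps,\omega)^2\,d\eps\,d\omega\le\exp\big(-c\,\theta_1^{-3/5}\big).
\]
\end{lemma}

\begin{proof}
Choose $g\in C_c^\infty(\cO)$ with $0\le g\le1$ and $g=1$ on $\cO'$.
Let $\zeta$ be a smooth function that vanishes near $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Set
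\[
p:=\zeta(\tau-\tau_1)\,\chi(\eps)\,e^\psi\,\bar w .
\]
Then $\int\|p\|^2<\infty$.
Indeed, on the support of $g$ this follows from flatness.
Elsewhere $\psi\le\kappa$, and $\bar w$ contains the factor $e^{-\tau/4}$.
So Proposition~\ref{prop:Carleman} applies to $p$, after a cutoff at large times and a mollification.

By \eqref{eq:wbar}, $(\cP+U)p$ consists of terms in which a derivative falls on $\zeta$ or $\chi$.
On the support of $\chi'$ we have $\eta^2\ge e^\tau/16$. Therefore
\[
\|(\cP+U)p\|\lesssim e^{2\kappa}\mathbf 1_{\tau\le\tau_1+1}+\exp\big(\kappa+\kappa(\tau-\tau_1)-ce^\tau\big).
\]
Now $\kappa(\tau-\tau_1)\le e^{\tau-2\tau_1/5}\ll e^\tau$, so $\int\|(\cP+U)p\|^2\lesssim e^{4\kappa}$.
On the other hand, $\psi\ge3\kappa$ for $\omega\in\cO'$ and $\tau\ge\tau_1+3$.
Proposition~\ref{prop:Carleman} thus gives
\[
\int_{\tau_1+3}^{\tau_1+4}\int_{\cO'}\int_\R\chi^2e^{-\eta^2/4}w^2\,d\eta\,d\omega\,d\tau\lesssim e^{\tau_1-2\kappa}.
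\]
Since $\kappa=e^{3\tau_1/5}$ and $\tau_1$ is any large number, the lemma follows.
\end{proof}

We now pass to the final time.
In the exterior region $\{\eps>0\}$, the potential $Q$ is locally bounded up to $\theta=0$.
So $\rho$ extends continuously to $\theta=0$ there.

\begin{lemma}\label{lem:trace}
We have $\rho(0,\xi)=0$ for all $\xi=(1+\eps)\omega$ with $\eps>0$ and $\omega\in S$.
\end{lemma}

\begin{proof}
Let $G_\theta(\xi)=(4\pi\theta)^{-N/2}e^{-\xi\cdot\xi/4\theta}$, and regard $\chi$ as a function of $\xi$.
Where $\chi=1$ in the exterior region, Duhamel's formula for \eqref{eq:rho} gives
\begin{equation}\label{eq:Duhamel}
\rho(0,\cdot)=G_{\theta_1}*(\chi\rho)(\theta_1)-\int_0^{\theta_1}G_\theta*F(\theta)\,d\theta,\qquad F:=\chi Q\rho+2\nabla\chi\cdot\nabla\rho+\rho\Delta\chi,
\end{equation}
for any small $\theta_1$.
Fix $\omega_0\in\cO'$ and let $\Phi(\eps):=\rho(0,(1+\eps)\omega_0)$.

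We first extend $\Phi$ to the complex sector
\[
\Sigma:=\{\eps\in\mathbb C;\ 0<|\eps|<1/16,\ |\arg\eps|<\pi/5\}.
\]
Write $\eps=\eps_1+i\eps_2$ and $\varrho=|\xi|-1$. Then
\begin{equation}\label{eq:kernel}
\big|G_\theta\big((1+\eps)\omega_0-\xi\big)\big|\lesssim\theta^{-N/2}\exp\Big(-\frac{(\eps_1-\varrho)^2-\eps_2^2}{4\theta}\Big).
\end{equation}
In $\Sigma$ we have $\eps_1^2-\eps_2^2\gtrsim|\eps|^2$. Also $(\eps_1-\varrho)^2\ge\eps_1^2-2\eps_1\varrho_+$.
By \eqref{eq:Q}, $Q\lesssim\theta^{-2}e^{-5\varrho_+/(12\theta)}$, which absorbs the factor $e^{\eps_1\varrho_+/2\theta}$.
The other terms in $F$ are bounded and supported in $|\varrho|\ge1/4$. Hence
\begin{equation}\label{eq:GF}
\big|G_\theta*F(\theta)\big((1+\eps)\omega_0\big)\big|\lesssim\theta^{-2-N/2}e^{-c|\eps|^2/\theta}\quad\text{for }\eps\in\Sigma .
\end{equation}
Taking $\theta_1$ fixed in \eqref{eq:Duhamel}, we see that $\Phi$ is holomorphic in $\Sigma$ and that $\eps^{N+2}\Phi$ is bounded there.

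Next let $\eps$ be real and small, and let $\theta_1$ be as in Lemma~\ref{lem:stretched}.
We use $(\eps-\varrho)^2\ge\varrho^2/2-\eps^2$ in \eqref{eq:kernel}, and then Cauchy--Schwarz.
The first term in \eqref{eq:Duhamel} is then at most
\[
C\theta_1^{-N/2}\Big[\exp\Big(\frac{\eps^2}{4\theta_1}-\frac c2\,\theta_1^{-3/5}\Big)+e^{-c'/\theta_1}\Big],
\]
where the last exponential accounts for the directions outside $\cO'$.
Choose $\theta_1\in[K\eps^5,eK\eps^5]$, with $K$ a large constant.
Then this expression is $O(\exp(-c''\eps^{-3}))$.
By \eqref{eq:GF}, so is the integral in \eqref{eq:Duhamel}. Thus
\[
\Phi(\eps)=O\big(\exp(-c''\eps^{-3})\big)\quad\text{as }\eps\downarrow0 .
\]

The map $\eps\mapsto\eps^{-5/2}$ sends $\Sigma$ onto a set containing a right half-plane.
In the new variable, $\eps^{N+2}\Phi$ is bounded and holomorphic in this half-plane.
It decays faster than every exponential along the real axis, because $3>5/2$.
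By the Phragm\'en--Lindel\"of principle, it vanishes.
So $\rho(0,\cdot)=0$ on a nonempty open subset of the exterior region.

Finally, $\rho(0,\cdot)$ is real-analytic in the exterior region, which is connected.
To see this, use \eqref{eq:Duhamel} with a cutoff supported in a small ball in that region and equal to $1$ near its center.
In the ball $Q\lesssim e^{-c/\theta}$, and the other terms in $F$ vanish near the center.
So the integral converges uniformly in a complex neighborhood of the center.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:UC}]
Fix $\omega\in S$ and let $\Pi=\{\xi\cdot\omega>2\}$.
The potential $Q$ is bounded in $(0,\theta_0)\times\Pi$ for small $\theta_0$.
By \eqref{eq:rho}, interior estimates, and Lemma~\ref{lem:trace}, Theorem~\ref{thm:ESS} applies and gives $\rho=0$ there.
Thus for some $T$, the function $d(T,\cdot)$ vanishes in a half-space.
Since $d$ is bounded and solves \eqref{eq:d}, we can apply Theorem~\ref{thm:ESS} again, to $d(T-\theta,\cdot)$.
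It shows that $d$ vanishes in the same half-space for $0<t<T$.
By unique continuation in space, $d=0$ in $(0,T)\times\R^N$.
Hence $u_0=\tu_0$.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha$ and $\tilde\alpha$ be as in Proposition~\ref{prop:front}.
If they differ somewhere in $\cO$, then \eqref{eq:main} holds with $k=0$ and $c=\alpha-\tilde\alpha$.
Suppose instead that $\alpha=\tilde\alpha$ on $\cO$.
By Theorem~\ref{thm:UC}, $w$ is not flat on $\cO$.
So by Proposition~\ref{prop:outer}, $w$ has an expansion of some index $k$ on $\cO$ with $c_k\not\equiv0$.
Proposition~\ref{prop:front}(ii) now gives \eqref{eq:main} with $c=A_ke^{-\alpha}c_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
By Sturm's theorem \cite{Angenent}, the number of sign changes of a bounded solution of \eqref{eq:d} on $\R$ does not increase in time.
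Suppose $k\ge1$ in \eqref{eq:main}.
By the preceding proof, $w$ has an expansion of index $k$ with $c_k\ne0$.
Since $h_k(\theta,\cdot)$ changes sign $k$ times on $\R_+$, the function $d(t,\cdot)$ changes sign at least $k$ times for large $t$.
Hence $k\le n$.

Now fix $k\ge0$.
For $\nu=(\nu_0,\dots,\nu_k)$ in the unit sphere $\mathbb S^k\subset\R^{k+1}$, let $u^\nu$ be the solution with datum
\[
u_0^\nu:=\mathbf 1_{(-\infty,0]}+\sum_{j=0}^k\frac{1+\nu_j}2\,\mathbf 1_{(j,j+1]} .
\]
Let $w^\nu$ be the function $w$ for the pair $(u^\nu,u^{-\nu})$.
It is continuous and odd in $\nu$.
The difference $u_0^\nu-u_0^{-\nu}$ is nonzero and changes sign at most $k$ times, so the exponent of this pair is at most $k$.
This settles the case $k=0$.

Let $k\ge1$.
All these data lie between two fixed steps, so the constants in Lemma~\ref{lem:apriori} are uniform in $\nu$.
Define $X_0:=\mathbb S^k$ and $X_{j+1}:=\{\nu\in X_j;\ c_j(\nu)=0\}$, where $c_j(\nu)$ is the coefficient in the expansion of index $j$ of $w^\nu$.
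The proof of Proposition~\ref{prop:outer} shows inductively that this expansion holds uniformly in $\nu\in X_j$.
So $c_j$ is continuous and odd on $X_j$, and each $X_j$ is closed and symmetric.
We extend $c_0,\dots,c_{k-1}$ to continuous odd functions on $\mathbb S^k$.
By the Borsuk--Ulam theorem they have a common zero $\nu$, and then $\nu\in X_k$.

For this $\nu$, the function $w^\nu$ has an expansion of index $k\ge1$.
Lemma~\ref{lem:inner} shows that $d\to0$ near the front, so $\alpha=\tilde\alpha$.
By Proposition~\ref{prop:front}(ii), the exponent of the pair is at least $k$.
Hence it equals $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:det}]
If $u_0\ne\tu_0$, then \eqref{eq:main} contradicts the hypothesis at any $\omega$ with $c(\omega)\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:round}]
Take a nonempty open $\cO'$ with compact closure in $\cO$.
All rotations sufficiently close to the identity map $\cO'$ into $\cO$.
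These rotations generate $SO(N)$, so one of them, say $R$, satisfies $u_0\circ R\ne u_0$.
We apply Theorem~\ref{thm:main} on $\cO'$ with $\tu_0=u_0\circ R$, for which $\tilde\sigma_s(t,\omega)=\sigma_s(t,R\omega)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
By Theorem~\ref{thm:Graham}, $\sigma_s^*(t+T)=\sigma_s^*(t)+2T-\frac{3T}{2t}+o(1/t)$.
We can therefore choose $T$ and $X$ so that $\sigma_s(t)-\sigma_s^*(t+T)-X=o(1/t)$.
Let $u^*$ be the solution with datum $\mathbf 1_{x\le0}$.
At any time $t>|T|$, both $u(t,\cdot)$ and $u^*(t+T,\cdot-X)$ are admissible data.
Either they coincide, or Theorem~\ref{thm:main} applies with $k\ge2$.
\end{proof}

\section{Appendix}

Here we prove Lemma~\ref{lem:apriori} and the bound \eqref{eq:Z}.

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
The function $u(1,\cdot)$ is positive, so it dominates a continuous admissible datum with compact support.
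The lower bound then follows from Theorem~\ref{thm:BG}.
The last bound follows from $u\le e^tG_t*u_0$.
Indeed, $u_0\lesssim G_b$ for some $b$ when $N\ge2$, and $u_0\lesssim G_b+\mathbf 1_{x\le0}$ when $N=1$.

It remains to prove that $u\lesssim e^{-5y/6}$.
Let $\hat u$ be the solution whose datum is the indicator of the unit ball if $N\ge2$, and of $(-\infty,0]$ if $N=1$.
Then $u_0\le C\hat u(b',\cdot)$ for some $b'>0$ and $C\ge1$.
Since $f(u)/u$ is nonincreasing, $\min(1,C\hat u)$ is a supersolution.
So $u(t,\cdot)\le C\hat u(t+b',\cdot)$, and it suffices to treat $\hat u$.

Choose a centered ball whose principal Dirichlet eigenvalue is at most $1/75$, and let $\Theta$ be its principal eigenfunction, extended by zero.
Choose $s_0>0$ so that $f(u)\ge\frac{74}{75}u$ on $[0,s_0]$.
Fix $t$, $r$, and $\omega$, and let $h=\hat u(t,r\omega)$.
For $t'\ge0$, define
\[
\underline u(t',x):=c\,h\,e^{t'/3}e^{-4X\cdot\omega/5}\,\Theta(X),\qquad X:=x-\big(r+\tfrac85t'\big)\omega .
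\]
A direct calculation gives $\underline u_{t'}-\Delta\underline u\le\frac{74}{75}\underline u$.
So $\underline u$ is a subsolution of \eqref{eq:KPP} as long as $\underline u\le s_0$.
By the parabolic Harnack inequality, there is $c>0$ independent of $(t,r,\omega)$ such that $\underline u(0,\cdot)\le\min(s_0,\hat u(t+1,\cdot))$.
The maximum of $\underline u$ reaches $s_0$ at a time $t'=3\log(1/h)+C$.
At that time, $\hat u(t+1+t',(r+\frac85t')\omega)$ is at least a fixed positive constant.
Theorem~\ref{thm:BG} then gives
\[
r+\tfrac85t'\le m(t+1+t')+C\le m(t)+2t'+C .
\]
That is, $r-m(t)\le\frac65\log(1/h)+C$, as claimed.
\end{proof}

\begin{proof}[Proof of \eqref{eq:Z}]
By the Feynman--Kac formula, $Z(t,y)=\mathbb E\,e^{-\Lambda/2}$, where $\Lambda$ is the time spent in $\R_-$ before $t$ by a Brownian motion started from $y$.
So $Z$ is nondecreasing in $y$.
When $y=0$, the ratio $\Lambda/t$ has the arcsine distribution, so $Z(t,0)\le C_0t^{-1/2}$.
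This proves \eqref{eq:Z} for $y\le0$.
For $y>0$, the maximum principle for the heat equation gives
\[
Z(t,y)\le\operatorname{erf}\Big(\frac y{2\sqrt t}\Big)+C_0t^{-1/2}e^{-y^2/4t}\lesssim(1+y)t^{-1/2}.\qedhere
\]
\end{proof}

\end{document}
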